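\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\fomc}{\mathsf{FOMC}}
\newcommand{\wfomc}{\mathsf{WFOMC}}
\newcommand{\Pone}{\ensuremath{\mathsf{\#P_1}}}
\newcommand{\FOtwo}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\lo}{\mathcal{L}}
\newcommand{\acyc}{\mathcal{A}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\dst}{\mathrm{dst}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\blank}{{\square}}
\newcommand{\vstart}{\mathsf{start}}
\newcommand{\vloop}{\mathsf{loop}}
\newcommand{\vend}{\mathsf{end}}

\title{A Simple Hardness Proof for First Order Model Counting\\ in Two-variable Logic with Two Linear Orders}
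\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Weighted First-Order Model Counting (WFOMC), one adds up the weights of all models of a sentence on an $n$-element domain. Kuang, K\r{u}la, Ku\v{z}elka, Wang and Wang proved that this problem is \Pone-hard for a fixed sentence of the two-variable fragment (\FOtwo) with two linear order relations. Their proof passes through a tiling problem, an axiomatization of the square grid, and the elimination of counting quantifiers and cardinality constraints. We give a short, self-contained proof that needs none of these. The two orders describe a run of a queue machine, and a telescoping sum makes all other structures cancel modulo an explicit integer. The sentence is universal, equality-free and unweighted. Hence unweighted model counting for this fragment is already \Pone-complete, which answers a question of the same authors.
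\end{abstract}

\section{Introduction}

The subject of this paper is the complexity of Weighted First-Order Model Counting (WFOMC) when the sentence is fixed and the domain size is given in unary. Polynomial time suffices for the two-variable fragment \FOtwo{} \cite{VdB11,VMD14}, even with counting quantifiers \cite{Kuz21} and one linear order relation \cite{TK23}. With three variables the problem can be \Pone-hard \cite{BVGS15}.

Kuang, K\r{u}la, Ku\v{z}elka, Wang and Wang \cite{KKK25} showed that a second linear order also causes hardness: \emph{some \FOtwo{} sentence with two linear order relations has \Pone-hard WFOMC}. They translate a universal Turing machine into a tiling problem and express the tiling over a grid. They then force the two orders to traverse a square grid by rows and by columns. This requires successor relations, which are defined with counting quantifiers, and borders of prescribed length, which are imposed by cardinality constraints. Both devices are finally removed by the reductions of \cite{Kuz21}, which use negative weights and interpolation. The authors ask whether hardness can also be obtained for the unweighted problem, FOMC.

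\subsection{Our Contributions}

We give a simpler proof of their hardness theorem, in three steps. First, we observe that counting the runs of a fixed queue machine is \Pone-hard. Next, we describe such a run by two linear orders, each of which must spell a walk in a fixed finite graph. Finally, we test these walks by counting how often a vertex has been entered and left before a given step. This test never mentions consecutive elements, so no successor relation has to be defined.

The whole sentence is given by formulas \eqref{eq:psi0}--\eqref{eq:psii} below. The proof uses no tiling, grid, counting quantifier, cardinality constraint, Skolemization or interpolation. The only result it takes for granted is the existence of a deterministic universal Turing machine with polynomial overhead.

The conclusion is also stronger. Our sentence has the form $\forall x\forall y\,\psi$ with $\psi$ quantifier-free, and all weights equal $1$ (Theorem~\ref{thm:main}). This settles the question about FOMC. The hardness for two acyclic relations from \cite{KKK25} follows as well (Corollary~\ref{cor:acyclic}). The algorithm of \cite{KKK25} for one linear order and another successor relation is an independent result, which we do not revisit.

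\subsection{Related Work}

The closest work is \cite{KKK25}, together with the later article \cite{TKZ26}, which takes the same route through tilings and grids. Ku\v{z}elka \cite{Kuz26} proves \Pone-completeness of FOMC for two variables with equality and a unary function symbol. That language has nested terms, which are not available here.

Our first step uses standard ideas. Lemma~\ref{lem:tm} is an input-free variant of the universal machine for \Pone{} in \cite{BVGS15}; see also \cite{Val79}. Simulating a computation by rotating a word through a queue goes back to Post \cite{Pos43}, and the machine in Lemma~\ref{lem:queue} is modelled on the textbook reduction to Post's correspondence problem \cite[Section~5.2]{Sip13}. Our second step uses an order to pair off the positions of two words, as do undecidability proofs for two-variable logics \cite{BDM11,Man10,SZ12}.

The third step combines three known devices. The first is flow conservation along a walk. The second is the cancellation of unwanted models through an auxiliary unary relation, as in the Skolemization of \cite{VMD14}. The third is the replacement of $-1$ by a positive integer congruent to it, as in the hardness proof for the $0/1$ permanent \cite{BH93}. What is new, to our knowledge, is their use as a substitute for the successor relations.

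\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\ind{E}$ is $1$ if the statement $E$ holds and $0$ otherwise. A \emph{rooted graph} is a finite directed multigraph with a distinguished vertex, its root. An edge $\delta$ leads from $\src(\delta)$ to $\dst(\delta)$. A \emph{rooted walk} is a sequence of edges in which the first edge starts at the root and each later edge starts where the previous one ends.

\subsection{First-Order Logic with Axioms}

Our sentences contain only unary and binary relation symbols, and no equality unless we say so. An \FOtwo{} sentence uses only the variables $x$ and $y$. We use the axioms of \cite{KKK25}. The \emph{linear order axiom} $\lo(L)$ admits only structures in which $L$ is a reflexive linear order. The \emph{acyclicity axiom} $\acyc(R)$ admits only structures in which $R$ has no directed cycle, and in particular no loop.

\subsection{Model Counting and Complexity}

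For a sentence $\Psi$, possibly with axioms, $\fomc(\Psi,n)$ is the number of its models on $[n]$. In $\wfomc(\Psi,n,w,\overline w)$, each model is counted with a weight: the product of $w(P)$ for each true ground atom and $\overline w(P)$ for each false one, where $P$ is the relation symbol of the atom. Thus FOMC is the case $w=\overline w=1$.

The class \Pone{} \cite{Val79} consists of the functions $f$ such that $f(n)$ is the number of accepting paths of some polynomial-time nondeterministic Turing machine on input $1^n$. A function is \emph{\Pone-hard} if, as an oracle queried in unary, it allows every function in \Pone{} to be computed in polynomial time. It is \emph{\Pone-complete} if it also lies in \Pone. For WFOMC, as in \cite{KKK25}, the sentence is fixed but the queries may choose the weights.

\section{Hardness of Two Linear Order Axioms}

In this section we introduce a hard counting problem about queues, restate it in terms of two linear orders, and then write down the sentence.

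\subsection{The Queue Problem}

We start from a Turing machine without input, so that the length of a computation is the only parameter.

\begin{lemma}\label{lem:tm}
There is a one-tape nondeterministic Turing machine $M$ such that the number $a(t)$ of its accepting paths with exactly $t$ steps, starting from the blank tape, is a \Pone-hard function of $t$.
\end{lemma}

\begin{proof}
Let $D_0,D_1,\dots$ be a standard enumeration of the deterministic Turing machines. The machine $M$ guesses $e\ge0$ and $z\in\{0,1\}^*$, each pair along exactly one path, and computes $m=2^e(2|z|+1)$. Next it makes $m^2$ dummy choices, each between two states that behave identically. It then runs a deterministic universal machine and accepts if $D_e$ accepts $z$. An accepted pair $(e,z)$ thus yields $2^{m^2}$ accepting paths, all of the same length. Therefore
\[
 \sum_{s\le t}a(s)=\sum_{m\ge1}c_m(t)\,2^{m^2},
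\]
where $c_m(t)$ counts the pairs with value $m$ that $M$ accepts within $t$ steps. Since $m$ determines $e$ and $|z|$, we have $c_m(t)\le2^m<2^{(m+1)^2-m^2}$. So $c_m(t)$ can be read from the binary digits of the sum in positions $m^2,\dots,(m+1)^2-1$.

Let $f\in\Pone$. Encode each path of its machine on input $1^n$ by one binary word, padded to length $p(n)$ for a strictly increasing polynomial $p$. The length determines $n$, so some polynomial-time $D_e$ accepts exactly the codes of accepting paths. For this fixed $e$, the value $m=2^e(2p(n)+1)$ is polynomial in $n$. Hence the paths of $M$ for the pairs $(e,z)$ with $|z|=p(n)$ have length at most some polynomial $t(n)$, and $f(n)=c_m(t(n))$.
\end{proof}

\begin{definition}[Queue Machine]
A \emph{queue machine} over a finite alphabet $\Gamma$ is a rooted graph in which each edge carries an instruction $+c$ (enqueue $c$) or $-c$ (dequeue $c$), with $c\in\Gamma$. A \emph{run} is a rooted walk with equally many enqueues and dequeues in which, for every $j$, the $j$-th enqueue precedes the $j$-th dequeue and has the same symbol. We write $r(n)$ for the number of runs of length $n$.
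\end{definition}

Equivalently, a run is a rooted walk that can be executed on a first-in first-out queue which starts and ends empty. Every run has even length.

\begin{lemma}\label{lem:queue}
There is a queue machine for which $r$ is \Pone-hard.
\end{lemma}

\begin{proof}
Take $M$ from Lemma~\ref{lem:tm}, with a two-way infinite tape, blank symbol $\blank$, initial state $q_0$, and a halting accepting state $q_{\mathrm{acc}}\ne q_0$. Write a configuration as a word of tape symbols with the state inserted before the scanned symbol. A step then applies one of finitely many \emph{rules} $bqc\to bc'q'$ or $bqc\to q'bc'$. If the state has a neighbor on each side, the applicable rules correspond one-to-one to the available steps.

Let $\#$ be a new symbol. An arrow labelled $u/v$ stands for a path, with fresh inner vertices, that dequeues the word $u$ and then enqueues the word $v$. The queue machine has root $\vstart$ and the following arrows:
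\begin{align*}
 &\vstart\xrightarrow{\ \varepsilon\,/\,\blank q_0\blank\#\blank\ }\vloop,
 &&\vloop\xrightarrow{\ c/c\ }\vloop\quad\text{for each tape symbol }c,\\
 &\vloop\xrightarrow{\ \#\,/\,\blank\#\blank\ }\vloop,
 &&\vloop\xrightarrow{\ u/v\ }\vloop\quad\text{for each rule }u\to v,\\
 &\vloop\xrightarrow{\ \#\,/\,\varepsilon\ }\vend,
 &&\vend\xrightarrow{\ c/\varepsilon\ }\vend\quad\text{for $c$ a tape symbol or }q_{\mathrm{acc}}.
\end{align*}
At $\vloop$ the queue always holds at least five symbols, and no arrow removes more than three. So a nonempty run can finish only at $\vend$.

Suppose the machine is at $\vloop$ with queue $C\#\blank$, where $C$ is a configuration whose state has a neighbor on each side. To reach $\#$, it must process the state and its two neighbors by a rule and copy the rest of $C$. There is exactly one way to do so for each step $C\to C'$ of $M$, and the queue becomes $\#\blank C'$. The machine now has two options. It can begin another pass with queue $(\blank C'\blank)\#\blank$, which has the same form as before. Or it can move to $\vend$ with queue $\blank C'$, which it can empty, in a unique way, if and only if $C'$ is accepting.

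Thus nonempty runs correspond bijectively to accepting paths of $M$. For a path with $t\ge1$ steps, the $j$-th pass dequeues $2j+2$ symbols including $\#$, and $2t+2$ more are dequeued at $\vend$. The total is $t^2+5t+2$, which is strictly increasing in $t$. Hence $a(t)=r\bigl(2(t^2+5t+2)\bigr)$ for $t\ge1$, while $a(0)=0$.
\end{proof}

\subsection{Describing a Run by Two Linear Orders}

Fix a queue machine $G_1$ with edge set $\Delta$. We form a second rooted graph $G_2$ on the \emph{same} edge set. Its vertices are the symbols of $\Gamma$ and a new root $*$. An edge with instruction $+c$ leads from $*$ to $c$, and an edge with instruction $-c$ leads from $c$ to $*$.

Let $L_1$ be the natural order on $[n]$, which we think of as time. Consider a labelling $\lambda:[n]\to\Delta$ and a linear order $L_2$ on $[n]$. An element is called an enqueue or a dequeue according to its label. We call the pair $(\lambda,L_2)$ \emph{valid} if it satisfies the following conditions.
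\begin{itemize}
 \item[(V0)] Whenever $L_2(x,y)$ holds and $L_1(x,y)$ fails, $x$ is a dequeue and $y$ is an enqueue.
 \item[(V1)] The labels, listed in the order $L_1$, form a rooted walk in $G_1$.
 \item[(V2)] The labels, listed in the order $L_2$, form a rooted walk in $G_2$.
\end{itemize}

\begin{example}
For a run with instructions $+a,+b,-a,+c,-b,-c$, the intended order $L_2$ is $1,3,2,5,4,6$. It lists the instructions as $+a,-a,+b,-b,+c,-c$.
\end{example}

\begin{lemma}\label{lem:orders}
For even $n$, there are exactly $r(n)$ valid pairs.
\end{lemma}

\begin{proof}
Let $(\lambda,L_2)$ be valid. By (V2), the order $L_2$ lists the elements as
\begin{equation}\label{eq:list}
 x_1,\ y_1,\ x_2,\ y_2,\ \dots,\ x_{n/2},\ y_{n/2},
\end{equation}
where $x_j$ is an enqueue and $y_j$ is a dequeue of the same symbol. By (V0), we have $x_j<x_{j+1}$, $y_j<y_{j+1}$ and $x_j<y_j$ in time. So $x_j$ is the $j$-th enqueue, and it precedes the $j$-th dequeue $y_j$. With (V1), this shows that $\lambda(1),\dots,\lambda(n)$ is a run. It also shows that $\lambda$ determines $L_2$.

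Conversely, given a run, let $x_j$ and $y_j$ be the times of its $j$-th enqueue and $j$-th dequeue, and define $L_2$ by \eqref{eq:list}. Then (V1) and (V2) hold. So does (V0), because $j\le h$ implies $x_j\le x_h$ and $x_j<y_j\le y_h$.
\end{proof}

\subsection{Testing Walks by Counting}

Condition (V0) is already a two-variable formula. Conditions (V1) and (V2) concern consecutive elements, and the next lemma restates them in terms of the orders alone.

\begin{lemma}\label{lem:walk}
For a sequence $\delta_1,\dots,\delta_n$ of edges of a graph with root $\rho$, put
\[
 d(j)=\ind{\src(\delta_j)=\rho}
 +\bigl|\{h<j:\dst(\delta_h)=\src(\delta_j)\}\bigr|
 -\bigl|\{h<j:\src(\delta_h)=\src(\delta_j)\}\bigr|.
\]
If the sequence is a rooted walk, then $d(j)=1$ for all $j$. Otherwise $d(j)=0$ for some $j$.
\end{lemma}

\begin{proof}
Suppose that $\delta_1,\dots,\delta_{j-1}$ is a (possibly empty) rooted walk through $\rho=v_0,v_1,\dots,v_{j-1}$, and let $v=\src(\delta_j)$. Then
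\[
 d(j)=\ind{v_0=v}+\sum_{h=1}^{j-1}\bigl(\ind{v_h=v}-\ind{v_{h-1}=v}\bigr)=\ind{v_{j-1}=v}.
\]
So $d(j)=1$ as long as the walk continues, and $d(j)=0$ at the first edge that breaks it.
\end{proof}

We now build a sentence in which the number $d$ of each element appears as an exponent in the model count.

\begin{lemma}\label{lem:sentence}
For every queue machine with $k$ edges, there is an equality-free sentence $\Psi=\forall x\forall y\,\psi$, with $\psi$ quantifier-free, such that for all even $n\ge2$,
\[
 \frac{\fomc(\Psi\land\lo(L_1)\land\lo(L_2),n)}{n!}\equiv 2^{2n^2}\,r(n)\pmod{Q},
 \qquad\text{where } Q=2^{(k+1)n}+1.
\]
\end{lemma}

\begin{proof}
\textbf{Constructing the Sentence.}
We use a unary relation $T_\delta$ for each $\delta\in\Delta$, where $T_\delta(x)$ means $\lambda(x)=\delta$. Any condition on the labels of $x$ and $y$ is a finite disjunction of formulas $T_\delta(x)\land T_{\delta'}(y)$, so we may use such conditions as abbreviations. In them, $\src_i(x)$ and $\dst_i(x)$ are the endpoints of $\lambda(x)$ in $G_i$, and $\rho_i$ is the root of $G_i$. The conditions $\mathit{Enq}(x)$ and $\mathit{Deq}(x)$ say that $x$ is an enqueue and a dequeue, respectively.

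The first formula says that each element has exactly one label and that (V0) holds:
\begin{equation}\label{eq:psi0}
 \psi_0=\Bigl(\bigvee_{\delta\in\Delta}\bigl(T_\delta(x)\land\bigwedge_{\delta'\ne\delta}\lnot T_{\delta'}(x)\bigr)\Bigr)
 \land\Bigl(\bigl(L_2(x,y)\land\lnot L_1(x,y)\bigr)\to\bigl(\mathit{Deq}(x)\land\mathit{Enq}(y)\bigr)\Bigr).
\end{equation}
For $i\in\{1,2\}$, write $y<_ix$ for $\lnot L_i(x,y)$, and note that $L_i(x,y)\land L_i(y,x)$ expresses $x=y$. Define
\begin{equation}\label{eq:ab}
\begin{aligned}
 \alpha_i(x,y)&=\bigl(L_i(x,y)\land L_i(y,x)\land\src_i(x)=\rho_i\bigr)\lor\bigl(y<_ix\land\dst_i(y)=\src_i(x)\bigr),\\
 \beta_i(x,y)&=\lnot\bigl(y<_ix\land\src_i(y)=\src_i(x)\bigr).
\end{aligned}
\end{equation}
With a fresh unary relation $U_i$ and fresh binary relations $A_i,B_i,Z_{i,1},\dots,Z_{i,k}$, let
\begin{equation}\label{eq:psii}
 \psi_i=U_i(x)\lor\Bigl(\bigl(A_i(x,y)\to\alpha_i(x,y)\bigr)\land\bigl(B_i(x,y)\to\beta_i(x,y)\bigr)\land\bigwedge_{j=1}^k\lnot Z_{i,j}(x,y)\Bigr).
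\end{equation}
The sentence is $\Psi=\forall x\forall y\,(\psi_0\land\psi_1\land\psi_2)$.

\medskip\noindent\textbf{Counting the Models.}
By symmetry, each of the $n!$ choices of $L_1$ occurs in equally many models. The quotient in the statement is therefore the number of models in which $L_1$ is the natural order. Fix a pair $(\lambda,L_2)$ satisfying (V0). We count its extensions to a model.

List the labels in the order $L_i$, as edges of $G_i$, and let $d_i(x)$ be the number that Lemma~\ref{lem:walk} assigns to the position of $x$. By \eqref{eq:ab},
\[
 |\{y:\alpha_i(x,y)\}|+|\{y:\beta_i(x,y)\}|=n+d_i(x).
\]
For given $i$ and $x$, the formula $\forall y\,\psi_i$ constrains only $U_i(x)$ and the $(k+2)n$ atoms of $A_i,B_i,Z_{i,1},\dots,Z_{i,k}$ with first argument $x$. As $i$ and $x$ vary, these sets partition the atoms still to be chosen. If $U_i(x)$ is true, all $(k+2)n$ atoms are free. If it is false, exactly $n+d_i(x)$ of them are free and the others must be false. Since $2^{(k+1)n}\equiv-1\pmod Q$, the number of extensions is
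\[
 \prod_{i=1}^2\prod_{x\in[n]}\bigl(2^{n+d_i(x)}+2^{(k+2)n}\bigr)
 \equiv\prod_{i=1}^2\prod_{x\in[n]}\bigl(2^{n+d_i(x)}-2^n\bigr)\pmod Q.
\]
If the pair is valid, each of the $2n$ factors on the right equals $2^n$ by Lemma~\ref{lem:walk}, so their product is $2^{2n^2}$. Otherwise (V1) or (V2) fails, and the same lemma gives a factor $0$. Summing over all pairs and applying Lemma~\ref{lem:orders} proves the congruence.
\end{proof}

The main result follows.

\begin{theorem}\label{thm:main}
There is a universal, equality-free \FOtwo{} sentence with two linear order relations whose FOMC is \Pone-complete. In particular, its WFOMC is \Pone-hard, even when all weights equal $1$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:sentence} to the machine of Lemma~\ref{lem:queue}. For even $n\ge2$, query the model count, divide by $n!$, and multiply by the inverse of $2^{2n^2}$ modulo the odd number $Q$. This takes time polynomial in $n$ and gives $r(n)\bmod Q$. That residue equals $r(n)$, because $0\le r(n)\le k^n<Q$. As $r(0)=1$ and $r(n)=0$ for odd $n$, the model count is \Pone-hard. It belongs to \Pone{} because a machine can guess all ground atoms and check the sentence and both axioms in polynomial time.
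\end{proof}

As in \cite{KKK25}, the result transfers to acyclic relations, since a strict linear order is the same thing as an acyclic tournament.

\begin{corollary}\label{cor:acyclic}
There is a universal, equality-free \FOtwo{} sentence with two acyclic relations whose WFOMC is \Pone-hard. If equality is allowed, there is one whose FOMC is \Pone-complete.
\end{corollary}

\begin{proof}
In the sentence of Theorem~\ref{thm:main}, replace each atom $L_i(u,v)$ by $\lnot R_i(v,u)$, and $\lo(L_i)$ by $\acyc(R_i)$. The original models correspond to the new models in which both $R_i$ are tournaments. With equality, we can require this by adding $\forall x\forall y\,(x=y\lor R_i(x,y)\lor R_i(y,x))$ for $i=1,2$.

Without equality, note that an acyclic relation on $[n]$ has at most $\binom n2$ pairs, and that it attains this bound exactly when it is a tournament. Put $w(R_1)=w(R_2)=\xi$ and let all other weights be $1$. The WFOMC is a polynomial in $\xi$ of degree at most $n(n-1)$, and its coefficient of $\xi^{n(n-1)}$ is the count in Theorem~\ref{thm:main}. We recover it by interpolation from $\xi=1,\dots,n(n-1)+1$.
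\end{proof}

\section{Discussions}

Finite satisfiability of \FOtwo{} with two linear orders is decidable, even with further binary relations \cite{ZH16}, whereas it is undecidable whether a queue machine has a nonempty run. Lemma~\ref{lem:sentence} is consistent with both facts. The sentence $\Psi$ has many models that describe no run, and these disappear only modulo $Q$. Thus unweighted counting can be hard in a fragment whose finite satisfiability problem is decidable.

The auxiliary binary relations serve only to produce powers of two. Our proof does not show whether FOMC remains \Pone-hard when the two orders are the only binary relations.

\end{document}
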